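\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The Conner conjecture for foliations]{On the Conner conjecture for singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of leaf closures of any singular Riemannian foliation on a complete, simply connected, rationally contractible manifold is rationally contractible. If the manifold is contractible and the foliation by leaf closures is orbit-like away from the boundary of the quotient, then the quotient is contractible.
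\end{abstract}
\maketitle

\section{Introduction}

In \cite{Oliver} R.~Oliver proved the Conner conjecture: the orbit space of an action of a compact Lie group on a Euclidean space is contractible. Such an action need not have a fixed point (\cite{CM}), and the proof relies on Smith theory and on a transfer built from the maximal torus. Florit, Goertsches, Lytchak and T\"oben found a rational counterpart for regular Riemannian foliations, in analogy with the theorem of Ghys on foliated spheres (\cite{Ghys}). Call a connected space \emph{rationally contractible} if its homotopy groups are torsion. They showed that on a complete, simply connected, rationally contractible manifold the leaves are closed and the leaf space is rationally contractible, provided that some closed leaf has finitely generated fundamental group (\cite{FGLT}, Theorem 1.1). Their proof also uses a compact group, the structure group of the Molino bundle.

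Singular Riemannian foliations include both situations. In general they come with no group at all. Their local models can be inhomogeneous (\cite{Rad}) and have not been classified. In this paper we construct a substitute for the Borel construction which needs no knowledge of these models, and obtain:

\begin{thm}\label{main}
Let $\F$ be a singular Riemannian foliation on a complete, simply connected, rationally contractible Riemannian manifold $M$. Then the space of leaf closures $M/\bar\F$ is simply connected and rationally contractible.
\end{thm}

No finiteness is assumed, either for the topology of the leaves or for the number of leaf types. By \cite{AR}, the leaf closures form a singular Riemannian foliation $\bar\F$, so we may and do restrict ourselves to foliations with closed leaves.

Such a foliation is \emph{orbit-like} at a point if its slice foliation there consists of the orbits of a compact linear group. The \emph{boundary} of the leaf space is the closure of its strata of codimension one. The following integral result allows arbitrary singularities over the boundary.

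\begin{thm}\label{integral}
Let $\F$ be a singular Riemannian foliation with closed leaves on a complete contractible Riemannian manifold $M$. If $\F$ is orbit-like at all points which do not lie over the boundary of $M/\F$, then $M/\F$ is contractible.
\end{thm}

The assumption holds for the orbits of a closed connected group of isometries, which gives back Oliver's theorem for smooth actions of connected groups. It holds for the leaf closures of every regular Riemannian foliation (\cite{Molino}). It also holds for every closed infinitesimally polar foliation (\cite{LT}), since a polar slice foliation with leaves of positive dimension produces boundary.

The method gives information about the leaves as well. In the absence of boundary they behave like the orbits of a compact group with trivial principal isotropy and with an isotropy group of maximal rank:

\begin{cor}\label{leaves}
In Theorem \ref{main}, assume that the leaves are closed and that $M/\F$ has no boundary. Then the principal leaves have the rational homology of a finite product of odd-dimensional spheres, and some leaf has rational homology in even degrees only.

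If, in addition, $M$ is contractible and $\F$ is orbit-like with compact leaves, then the principal leaves are homotopy equivalent to a compact connected Lie group.
\end{cor}

We have not been able to remove the local assumption from Theorem \ref{integral}. It excludes, for instance, the slice given by the octonionic Hopf map $\mathbb R^{16}\to\mathbb R^9$, where our argument would require a classifying space for $S^7$. By Theorem \ref{main}, only torsion can obstruct a positive answer to:

\begin{quest}
Is the space of leaf closures of every singular Riemannian foliation on a complete contractible manifold contractible?
\end{quest}

The closest earlier results are \cite{Oliver} and \cite{FGLT}. Singular foliations of contractible manifolds have been studied under curvature assumptions in \cite{Bol} and \cite{Toeben}. Our Borel construction extends Haefliger's classifying space of an orbifold (\cite{Haef}), which is applied to regular foliations in \cite{Ghys}, \cite{LW} and \cite{FGLT}. Its local analysis uses an argument of Spanier and Whitehead (\cite{SW}). Our replacement for Smith theory is modelled on Quillen's description of the spectrum of equivariant cohomology (\cite{Quillen}), and uses descent along finite covers as in \cite{Voev}. The integral theorem rests on Miller's solution of the Sullivan conjecture (\cite{Miller}). The idea of using it to compare a Borel construction with an orbit space appears in \cite{Flores}.

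The paper is organized as follows. In Section \ref{secstr} we describe the local structure of leaf spaces. In Section \ref{secborel} we build the Borel construction over the interior of the leaf space, and show that its local systems extend across the leaves over the boundary. Section \ref{secmain} contains the proofs of both theorems, and Section \ref{secleaves} the proof of Corollary \ref{leaves}. Two homotopical lemmas are postponed to Appendix \ref{appA}, and the algebraic substitute for Smith theory to Appendix \ref{appB}.

\section{General structure of leaf spaces}\label{secstr}

Throughout, $\F$ is a singular Riemannian foliation with closed leaves on a complete connected manifold $M$, with quotient map $\pi:M\to X$. For $O\subset X$ we write $M_O=\pi^{-1}(O)$. Fibers of maps, fiber products and pushouts are taken in the homotopical sense. Diagrams and natural maps are homotopy coherent, and are replaced by strict ones when necessary.

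\subsection{Slices}
Let $L_x$ be the leaf over $x\in X$, let $p\in L_x$, and let $V=\nu_p$ be the normal space of $L_x$ at $p$. Two normal vectors of $L_x$ are \emph{equivalent} if their geodesics have the same projection to $X$. The equivalence classes in $V$ are the \emph{slice leaves}. They are closed manifolds, possibly disconnected, and their components form the slice foliation. Let $K=K_p$ be the group of linear isometries of $V$ which preserve each slice leaf. It permutes the components of each slice leaf transitively.

We use the slice theorem of Mendes and Radeschi (\cite{MR}, Theorem A and Section 3). For each sufficiently small ball $U=B_r(x)$, the normal exponential map gives an identification
$$M_U=P\times_K D .$$
Here $P\to L_x$ is a principal $K$-bundle and $D\subset V$ is the ball of radius $r$. The leaves in $M_U$ are the sets $P\times_K\ell$, where $\ell\subset D$ is a slice leaf. We call such balls \emph{admissible}. For open $O\subset X$, let $\PP(O)$ be the poset of admissible balls contained in $O$.

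The slice leaves which are points form a subspace $V^0$, and the decomposition of $V$ splits along $V=V^0\times V^1$. Put $n(x)=\dim V^1$, and let $\Sigma_x$ be the space of slice leaves in the unit sphere of $V^1$. Then $U$ is a ball in $V^0\times\operatorname{Cone}(\Sigma_x)$. Translations along $V^0$ and homotheties act on $P\times_KV$ by foliated diffeomorphisms. Hence $n=n(x)$ on $D\cap V^0$, and $n<n(x)$ on the rest of $U$, which we denote by $U^*$. We put $n(U)=n(x)$.

The sets $X_m=\{n=m\}$ are disjoint unions of manifolds. The set $X_0$ of principal leaves is open and dense, and we call $U$ \emph{principal} if $n(U)=0$. For open $O\subset U$, the set $D_O=D\cap M_O$ is the fiber of the inclusion $M_O\to M_U$. We have $D_{U^*}\simeq S^{n(U)-1}$. If $n(U)>0$ and $U'\subset U$ is principal, then $D_{U'}$ is homotopy equivalent to a principal slice leaf $\ell$, and
\begin{equation}\label{dim}
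\dim\ell=n(U)-1-\dim\Sigma_x .
\end{equation}

\subsection{The boundary}
The boundary $\partial X$ is the closure of the set of all $x$ for which $\Sigma_x$ is a point. It is the boundary in the sense of Alexandrov geometry. We write $X^\circ=X\setminus\partial X$, $O^\circ=O\cap X^\circ$ and $M^\circ=M_{X^\circ}$.

\begin{lem}\label{local}
Let $U$ be an admissible ball around $x$, and let $n=n(x)$.
\begin{enumerate}
\item Let $x\in X^\circ$ and $n>0$. Then $U\subset X^\circ$. Either $\dim\ell\le n-3$, or $n=2$, $U^*\subset X_0$ and $D_{U^*}\to U^*$ is, up to homotopy, a finite covering of circles.
\item Let $x\in\partial X$. Then $U^\circ$ is contractible. Either $U^\circ\subset X_0$, or $\dim\ell\le n-3$ and the inclusion $D_{U^\circ}\to D_{U^*}$ is null-homotopic.
\item If $U'\subset U$ is admissible and $n(U')=n$, then the inclusions $M_{U'}\to M_U$ and $U'\cap X_m\to U\cap X_m$ are homotopy equivalences.
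\end{enumerate}
\end{lem}

\begin{proof}
If $\Sigma_x$ is a point, then $U^\circ=U^*$ is a half-ball contained in $X_0$. Otherwise $U\cap\partial X$ is the part of $U$ in $V^0\times\operatorname{Cone}(\partial\Sigma_x)$, and is empty if $\partial\Sigma_x$ is empty.

If $\dim\Sigma_x=1$, then all points of $U^*\cap X^\circ$ are principal. An interval $\Sigma_x$ gives the first case of (2). If $\Sigma_x$ is a circle, then $S^{n-1}\to\Sigma_x$ is a submersion, which forces $n=2$.

If $\dim\Sigma_x\ge2$, then $\dim\ell\le n-3$ by \eqref{dim}, and $\Sigma_x$ is an Alexandrov space of curvature at least $1$. Suppose that it has boundary. By Perelman's theorem the distance to the boundary is strictly concave in the interior (\cite{Pet}, Theorem 3.3.1). Its gradient flow contracts the interior to the unique maximum point, so $U^\circ$ is contractible. The radial projection of $D_{U^\circ}$ to $S^{n-1}$ is not surjective, hence null-homotopic. This proves (1) and (2).

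In (3), the center $y$ of $U'$ lies in $D\cap V^0$. Let $h_t$ be the homotheties of $D$ centered at this point, and choose $t,\epsilon>0$ with
$B_\epsilon(y)\subset h_t(U)\subset U'\subset U$.
The inclusions $B_\epsilon(y)\subset U'$ and $h_t(U)\subset U$ induce homotopy equivalences on the sets in question. Therefore all three inclusions do.
\end{proof}

\subsection{Homotopy colimits}
Suppose that a space is covered by a poset of open sets such that the sets containing any given point form a cofiltered family. Then the space is the homotopy colimit of these sets (\cite{DI}, Proposition 4.6). Thus
\begin{equation}\label{cover}
M_O\simeq\hocolim_{U\in\PP(O)}M_U,\qquad |\PP(O)|\simeq O,\qquad |\PP_m(O)|\simeq O\cap X_m ,
\end{equation}
where $\PP_m(O)$ consists of the balls with $n(U)=m$. Similarly, $X^\circ$ is the homotopy colimit of the contractible sets $U^\circ$, for $U\in\PP(X)$. Hence
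\begin{equation}\label{interior}
X^\circ\simeq X .
\end{equation}
These spaces are finite-dimensional, metrizable and locally contractible, so they have the homotopy type of CW complexes.

We call a diagram on $\PP(X^\circ)$ \emph{constructible} if it turns inclusions $U'\subset U$ with $n(U')=n(U)$ into equivalences.

\begin{lem}\label{finitedim}
Let $G$ be a covariant constructible diagram of chain complexes on $\PP(X^\circ)$. If the homology of the complexes $G(U)$ is uniformly bounded above, then the homology of $\hocolim G$ is bounded above.
\end{lem}

\begin{proof}
Suppose that $G$ vanishes on all balls with $n(U)<m$. We argue by descending induction on $m$, starting with $m>\dim M$. The restriction of $G$ to $\PP_m(X^\circ)$ is a local system on $X_m^\circ$, by \eqref{cover}. Its left Kan extension is $G'(U)=C_*(U\cap X_m;G)$, and $\hocolim G'=C_*(X_m^\circ;G)$. These complexes have homology uniformly bounded above, because $\dim X_m\le\dim M$. By Lemma \ref{local}(3), $G'$ is constructible. The cone of $G'\to G$ vanishes on all balls with $n(U)\le m$, so the inductive hypothesis applies to it.
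\end{proof}

\section{Borel constructions}\label{secborel}

\subsection{Models}
Let $k$ be a field. A map is \emph{$k$-acyclic} if all its fibers have the $k$-homology of a point. Such maps are stable under composition and base change. If $f$ and $g\circ f$ are $k$-acyclic, then so is $g$ (see Appendix \ref{appA}).

A \emph{$k$-model} of $\F$ is a diagram of connected spaces $B_U$ on $\PP(X^\circ)$, together with a natural map $M_U\to B_U$, such that:
\begin{enumerate}
\item[(M1)] $B_U$ is contractible if $U$ is principal;
\item[(M2)] for $U'\subset U$, the map $M_{U'}\to B_{U'}\times_{B_U}M_U$ is $k$-acyclic.
\end{enumerate}
If $F_U$ denotes the fiber of $M_U\to B_U$, then (M2) says that $F_{U'}\to F_U$ is $k$-acyclic. By the cancellation property above, it suffices to check this for principal $U'$.

For open $O\subset X$ we put
$$\hat X(O)=\hocolim_{U\in\PP(O^\circ)}B_U,\qquad \hat X=\hat X(X).$$
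By \eqref{cover} we get maps $M^\circ\to\hat X\to X^\circ$. The example to keep in mind is an action of a compact group $G$ whose orbit space has no boundary and whose principal isotropy is trivial. There one can take $B_U=M_U\times_GEG$.

\begin{lem}\label{model}
Let a $k$-model be given.
\begin{enumerate}
\item The maps $M_U\to B_U\times_{\hat X}M^\circ$ are $k$-acyclic.
\item Let $U$ be any admissible ball, with slice $D$ and principal slice leaf $\ell$. Let $O\subset U^\circ$ be open and connected. Then $D_{U'}\to B_{U'}\times_{\hat X(O)}D_O$ is $k$-acyclic for all $U'\in\PP(O)$. In particular, the fiber of $D_O\to\hat X(O)$ has the $k$-homology of $\ell$. This uses only the restriction of the model to $\PP(O)$.
\item The diagram $C_*(B_U;k)$ is constructible.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is Lemma \ref{puppe}. For the second, pull the maps in (M2) back along a point of $M_U$, and apply the same lemma. The statement about the fiber is the case of a principal ball $U'$.

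If $n(U')=n(U)$, then $M_{U'}\simeq M_U$ by Lemma \ref{local}. Then (M2) says that a point maps $k$-acyclically to the fiber of $B_{U'}\to B_U$. So this fiber has trivial homology, which proves (3).
\end{proof}

\subsection{The rational model}
\begin{prop}\label{ratmodel}
Every singular Riemannian foliation with closed leaves on a complete manifold has a $\Q$-model.
\end{prop}

\begin{proof}
For principal $U$, let $B_U$ be a point. Suppose that the model has been defined on the balls with $n(U)<m$. For $U\in\PP(X^\circ)$ with $n(U)\le m$, let $C_U$ be the pushout of
$$\hat X(U\setminus X_m)\longleftarrow M_{U\setminus X_m}\longrightarrow M_U .$$
This is functorial in $U$, and $C_U=B_U$ if $n(U)<m$. If $n(U)=m$, let $B_U$ be the Postnikov truncation of $C_U$ which keeps the homotopy groups up to degree $\max(1,m-2)$. No new ball is contained in an old one, so this extends both the diagram and the natural map $M_U\to B_U$.

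Fix $U$ with $n(U)=m$. Put $Z=\hat X(U^*)$ and let $\Phi$ be the fiber of $Z\to B_U$. As $D_{U^*}\simeq S^{m-1}$ is the fiber of $M_{U^*}\to M_U$, the map $f:D_{U^*}\to Z$ lifts to $\Phi$. We claim that the lift is $\Q$-acyclic. We distinguish the two cases of Lemma \ref{local}(1).

If $m=2$, then $f$ is a covering of circles, of degree $j$ say. By van Kampen's theorem $\pi_1(C_U)=\mathbb Z/j$. So $\Phi$ is the $j$-fold cover of $Z$, and the lift is an equivalence.

Let $m\ge3$, and let $F$ be the fiber of the lift of $f$ to the universal cover $\tilde Z$. It is a connected abelian space. By Lemma \ref{model}(2), its rational homology vanishes above degree $\dim\ell\le m-3$. By obstruction theory, the rationalized map $F_\Q\to S^{m-1}_\Q$ is null-homotopic. Hence $F_\Q$ is a retract of the loop space $\Omega\tilde Z_\Q$, and its Hurewicz map is injective. Thus $\pi_i(F)\otimes\Q=0$ for $i\ge m-2$, and $f$ is an isomorphism on $\pi_i\otimes\Q$ for $i\ge m-1$.

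On the other hand, $Z\to C_U$ is $(m-1)$-connected, since $M_{U^*}\to M_U$ is. So $\Phi$ is the $(m-2)$-connected cover of $Z$. Therefore $S^{m-1}\to\Phi$ is a rational equivalence of simply connected spaces, and the claim follows.

Now let $U'\subset U$ be principal. The map in (M2) is a map over $M_U$. On the fibers over a point of $M_U$, it is the composition
$$D_{U'}\longrightarrow B_{U'}\times_ZD_{U^*}\longrightarrow B_{U'}\times_Z\Phi .$$
The first map is $\Q$-acyclic by Lemma \ref{model}(2), and the second by the claim.
\end{proof}

\subsection{The orbit-like case}
\begin{prop}\label{intmodel}
Assume that $\F$ is orbit-like on $M^\circ$. Then there is a diagram $B_U$ which is a $k$-model for every $k$, such that the maps in {\rm (M2)} are equivalences and $B_U\simeq BK$ whenever $M_U=P\times_KD$.
\end{prop}

\begin{proof}
For $p\in M^\circ$, the slice leaves are the orbits of $K_p$, and $\nu_p/K_p$ has no boundary. A faithful representation whose orbit space has no boundary has trivial principal isotropy (\cite{Wil}, Lemma 3.1; see also \cite{GL}, Proposition 1.1). So $K_p$ acts freely on the principal vectors.

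Define a groupoid $\GG$ over $M^\circ$ as follows. For $p,q$ in the same leaf, an arrow $p\to q$ is a linear isometry $g:\nu_p\to\nu_q$ which sends every vector to an equivalent one. An arrow is determined by its value on one principal vector. Its \emph{graph} is the compact set $\{(v,gv):|v|\le1\}\subset TM\times TM$. The basic open sets of $\GG$ consist of the arrows whose graphs lie in a given open set. Thus $g_i\to g$ means that the sources and targets converge, and that all limit points of the graphs of the $g_i$ lie on the graph of $g$. The groupoid operations are continuous.

The space $\GG$ is Hausdorff. Indeed, let $p_i\to p$, and let $v\in\nu_p$ be a short principal vector. Shortest geodesics from $p_i$ to the leaf through $\exp v$ give vectors $v_i\in\nu_{p_i}$. A subsequence converges to a vector equivalent to $v$, which is again principal. Two limits of a sequence of arrows with sources $p_i$ agree on this vector, so they coincide.

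Let $U\in\PP(X^\circ)$ and consider the principal $K$-bundle $\rho:P\times D\to M_U$. Its differential induces isomorphisms
$$\theta_{a,v}:T_vD/T_v(Kv)\longrightarrow\nu_{\rho(a,v)} .$$
For $a,b\in P$, $v\in D$ and $h\in K$, put $g=\theta_{b,hv}\circ h\circ\theta_{a,v}^{-1}$. If $(\sigma_1,\sigma_2)$ is a local section of $\rho$ through $(a,v)$, then $g$ is the normal derivative of the map $q\mapsto\rho(b,h\sigma_2(q))$. This map sends each point into its own leaf. Rescaling it in normal coordinates around the leaf through $\rho(a,v)$, we see that $g$ is an arrow. We obtain a homomorphism of groupoids over $P\times D$,
$$\Theta:(P\times P)\times(K\ltimes D)\longrightarrow\rho^*\GG .$$

We claim that $\Theta$ is a homeomorphism. Both groupoids have the same orbits. The stabilizer of $v$ in $K$ maps to $K_{\rho(a,v)}$, and both groups act simply transitively on a principal slice leaf at $\rho(a,v)$. So $\Theta$ is bijective. Viewing normal vectors as covectors, $g\alpha=\alpha'$ means that $\rho^*\alpha=(0,\beta)$ and $\rho^*\alpha'=(0,h\beta)$ for some $\beta$. This condition is closed, so $\Theta$ is continuous. Finally, the composition of $\Theta$ with the source and target map to $(P\times D)^2$ is proper, and $\GG$ is Hausdorff. Hence $\Theta$ is closed, which proves the claim.

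Let $B_U$ be the classifying space of $\GG|_{M_U}$, and let $M_U\to B_U$ be the inclusion of the objects. Equivalent groupoids have equivalent classifying spaces (\cite{Haef}). Therefore, naturally in $U'\subset U$, the map $M_{U'}\to B_{U'}$ is equivalent to the projection
$$(P\times D_{U'})\times_KEK\longrightarrow D_{U'}\times_KEK .$$
Its fiber is $P$ for all $U'$. Its base is equivalent to $BK$ if $U'=U$, and to the contractible space $U'$ if $U'$ is principal.
\end{proof}

\subsection{Crossing the boundary}
Our assumptions concern $M$, whereas the map to $\hat X$ is defined only on $M^\circ$. We will show that it extends after passing to chains. The following lemma, proved in Appendix \ref{appA}, gives a meaning to this.

\begin{lem}\label{linear}
For every field $k$ there is a functor $T$ on spaces, with a natural map $Y\to TY$, such that the following holds for connected $Y$.
\begin{enumerate}
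\item The space $TY$ is connected, $\pi_1(TY)=\pi_1(Y)$, and $\pi_i(TY)=H_{i-1}(\Omega Y;k)$ for $i\ge2$.
\item Let $E\to Y$ be a map which becomes null-homotopic in $TY$, and let $Z\to Y$ be any map, with fiber $\Psi$. Then
$$H_*(E\times_YZ;k)\cong H_*(E;k)\otimes H_*(\Psi;k).$$
\end{enumerate}
\end{lem}

\begin{prop}\label{extend}
For every $k$-model, the map $M^\circ\to T\hat X$ extends to $M$ up to homotopy.
\end{prop}

\begin{proof}
For every admissible ball $U$, put $T_U=T(\hat X(U))$. Consider the open sets $O_m=X^\circ\cup\{n\le m\}$. On $\PP(O_0)=\PP(X^\circ)$ we have a natural map $M_U\to T_U$. We extend it inductively to each $\PP(O_m)$. For large $m$ we have $O_m=X$, and the homotopy colimit gives the required map.

Suppose that the map is given on $\PP(O_{m-1})$. By \eqref{cover}, it induces a natural map $M_{U\cap O_{m-1}}\to T_U$ on $\PP(O_m)$. Call $U\in\PP(O_m)$ \emph{new} if it is not contained in $O_{m-1}$. A new ball is centered on $\partial X$, and it satisfies $n(U)=m$ and $U\cap O_{m-1}=U^*$.

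We claim that for new $U$ the space $T_U$ has no homotopy groups above degree $m-2$. We use Lemma \ref{local}(2). If $U^\circ\subset X_0$, then $\hat X(U)\simeq U^\circ$ is contractible, and so is $T_U$. In the other case, $m\ge3$ and the map $D_{U^\circ}\to T_U$ factors through $D_{U^*}$. Hence it is null-homotopic. Apply Lemma \ref{linear}(2), with $Z$ a point, and Lemma \ref{model}(2). This gives
$$H_*(\ell;k)\cong H_*(D_{U^\circ};k)\otimes H_*(\Omega\hat X(U);k).$$
So the homology of $\Omega\hat X(U)$ vanishes above degree $\dim\ell\le m-3$. The claim follows from Lemma \ref{linear}(1).

Now, for all $U'\subset U$ in $\PP(O_m)$, the restriction
$$\Map(M_{U'},T_U)\longrightarrow\Map(M_{U'\cap O_{m-1}},T_U)$$
is an equivalence. This is trivial unless $U'$ is new. In that case $U$ is new as well, and the inclusion $M_{U'\cap O_{m-1}}\to M_{U'}$ has fiber $S^{m-1}$, so the claim applies. The spaces of natural maps are the homotopy limits of these mapping spaces over all pairs $U'\subset U$. Hence the given natural map extends.
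\end{proof}

\section{The main argument}\label{secmain}

\subsection{A finite loop space}
Given a $k$-model, let $\Psi_U$ be the fiber of $B_U\to\hat X$. For principal $U$ this is $\Omega\hat X$.

\begin{prop}\label{finite}
Assume that $M$ is simply connected and has the $k$-homology of a point, and let a $k$-model be given. Then, for $U\in\PP(X^\circ)$ with center $x$,
\begin{equation}\label{split}
H_*(L_x;k)\cong H_*(M^\circ;k)\otimes H_*(\Psi_U;k).
\end{equation}
The spaces $\hat X$ and $X$ are simply connected, and $H_*(\Omega\hat X;k)$ is finite-dimensional.
\end{prop}

\begin{proof}
The space $\hat X$ is connected by \eqref{interior}. The higher homotopy groups of $T\hat X$ are $k$-vector spaces, so every map $M\to T\hat X$ is null-homotopic by obstruction theory. By Proposition \ref{extend}, $M^\circ\to T\hat X$ is null-homotopic. Now \eqref{split} follows from Lemma \ref{linear}(2) and Lemma \ref{model}(1).

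Take $U$ principal. Since leaves are connected, $\Omega\hat X$ is connected. Since all $B_U$ are connected, $\hat X\to X^\circ\simeq X$ is surjective on fundamental groups. Finally, the homology of the connected $H$-space $\Omega\hat X$ vanishes above degree $\dim M$. By \cite{FGLT}, Proposition 3.1, it is then finite-dimensional.
\end{proof}

\subsection{Rational coefficients:}\label{subrat} {\it Proof of Theorem \ref{main}.}
We use the following statement, which is proved in Appendix \ref{appB}.

\begin{prop}\label{algebra}
Let $R$ be a polynomial $\Q$-algebra on finitely many generators of positive even degree. Let $i\mapsto\BB_i$ be a contravariant functor from a poset $\II$ to commutative differential graded $R$-algebras. Assume:
\begin{enumerate}
\item each $H_i=H^*(\BB_i)$ is a normal domain, finite over $R$, which is concentrated in even non-negative degrees and has $H_i^0=\Q$;
\item for every flat graded $R$-module $N$, the map $N\to\holim_i(\BB_i\otimes_RN)$ is a quasi-isomorphism.
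\end{enumerate}
Then $|\II|$ has the rational homology of a point, and $R\to H_i$ is injective for some $i$.
\end{prop}

Choose a $\Q$-model by Proposition \ref{ratmodel}. All coefficients in this subsection are rational. By the theorems of Hopf and Borel, a simply connected space whose loop space has finite-dimensional homology has polynomial cohomology, on finitely many generators of even degree. By Proposition \ref{finite} this applies to $\hat X$. We write
$$R=H^*(\hat X)=\Q[y_1,\dots,y_r].$$
Make the diagram $B_U$ and its maps to $\hat X$ strict. Let $\BB_U=A_{PL}(B_U)$ be Sullivan's algebra of forms (\cite{FHT}). A quasi-isomorphism $R\to A_{PL}(\hat X)$ turns $\BB_U$ into a diagram of $R$-algebras on $\II=\PP(X^\circ)$. We verify the two assumptions.

By Lemma \ref{model}(2) with $O=U$, the space $\Omega B_U$ has the homology of a closed manifold. So $\pi_1(B_U)$ is finite, and the universal cover $\tilde B_U$ has polynomial cohomology as above. Thus $H_U=H^*(\tilde B_U)^{\pi_1(B_U)}$ is a normal domain in even degrees.

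By the Eilenberg--Moore theorem, $\BB_U\otimes^L_R\Q$ computes the cohomology of $\Psi_U$, naturally in $U$. In particular, this cohomology is of finite type. By \eqref{split}, it vanishes above degree $d=\dim M$. Hence the minimal model of the $R$-module $\BB_U$ is free on finitely many generators, with degrees between $0$ and $d$. So $H_U$ is finite over $R$, and (1) holds.

For (2), consider the duals
$$\omega_U=\mathrm R\!\Hom_R(\BB_U,R).$$
They have no cohomology in degrees below $-d$. By Lemma \ref{model}(3), they form a constructible diagram. The units $R\to\BB_U$ induce a map $\hocolim\omega_U\to R$. By Lemma \ref{finitedim}, the cohomology of its cone $C$ is bounded below.

We have $\omega_U\otimes^L_R\Q\simeq C_*(\Psi_U)$. Moreover, $\hocolim\Psi_U$ is contractible, because it is the fiber of the identity of $\hat X$. So $C\otimes^L_R\Q=0$. This tensor product is obtained from $C$ by taking successively the cones of multiplication by $y_1,\dots,y_r$. An element of positive degree cannot act invertibly on a non-zero graded module which is bounded below. Therefore $C=0$.

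Since $\BB_U$ has a finite free model, we conclude that
$$N\simeq\mathrm R\!\Hom_R(\hocolim\omega_U,N)\simeq\holim(\BB_U\otimes_RN)$$
for every flat $N$. This is (2).

By Proposition \ref{algebra}, the space $X\simeq|\PP(X^\circ)|$ has trivial rational homology. It is simply connected by Proposition \ref{finite}, hence rationally contractible. \qed

\subsection{Finite coefficients:} {\it Proof of Theorem \ref{integral}.}
By Theorem \ref{main}, it remains to show that $X$ has trivial $\mathbb F_p$-homology for every prime $p$.

A space $Y$ is \emph{$B$-null} if the inclusion of the constant maps $Y\to\Map(B,Y)$ is an equivalence. We use two forms of the Sullivan conjecture.
\begin{enumerate}
\item A simply connected space whose $\mathbb F_p$-homology vanishes in large degrees is $B\mathbb Z/p$-null (\cite{Miller}, Theorem C).
\item A $p$-complete $B\mathbb Z/p$-null space is $BK$-null for every compact Lie group $K$ (\cite{Dwyer}, Theorem 1.2) and for every $p$-compact group $K$ (\cite{DW}, Theorem 9.3).
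\end{enumerate}
Here a $p$-compact group is given by a connected $p$-complete space $BK$ whose loop space has finite-dimensional $\mathbb F_p$-homology.

Let $Y$ be the $p$-completion of the simply connected, finite-dimensional space $X$. It is $B\mathbb Z/p$-null by (1). Take the model of Proposition \ref{intmodel}. By (2), $Y$ is $B_U$-null for all $U$. By Proposition \ref{finite}, the $p$-completion of $\hat X$ is the classifying space of a $p$-compact group, so $Y$ is also $\hat X$-null. With limits taken over $\PP(X^\circ)$, we obtain
$$\Map(X,Y)\simeq\holim Y\simeq\holim\Map(B_U,Y)\simeq\Map(\hat X,Y)\simeq Y .$$
As $Y$ is connected, the completion map $X\to Y$ is null-homotopic. But it induces an isomorphism in $\mathbb F_p$-homology. Hence this homology is trivial. \qed

\section{Leaf spaces without boundary}\label{secleaves}

\noindent{\it Proof of Corollary \ref{leaves}.}
We keep the notation of Subsection \ref{subrat}. Since $M^\circ=M$, formula \eqref{split} gives $H_*(L_x;\Q)\cong H_*(\Psi_U;\Q)$. For a principal leaf this is the homology of $\Omega\hat X$, which is that of a product of $r$ odd-dimensional spheres.

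By Proposition \ref{algebra}, there is a ball $U$ for which $R\to H_U$ is injective. The polynomial ring $H^*(\tilde B_U)$ is a finite graded extension of $R$, hence free over $R$. Its direct summand $H_U$ is free as well. So $H^*(\Psi_U)=H_U\otimes_R\Q$ lies in even degrees, and the same holds for the leaf over the center of $U$.

Under the additional assumptions, we argue with the model of Proposition \ref{intmodel}. The maps in (M2) are now equivalences. By Puppe's theorem (\cite{Puppe}), so are the maps $M_U\to B_U\times_{\hat X}M\simeq\Psi_U$. Thus a principal leaf is homotopy equivalent to $\Omega\hat X$, which is therefore a finite loop space of rank $r$.

For the ball $U$ found above, write $M_U=P\times_KD$. The ring $H_U=H^*(BK;\Q)$ has Krull dimension $r$, so a maximal torus $S\subset K$ has dimension $r$. The fiber of $BS\to\hat X$ is $BS\times_{BK}M_U\simeq P/S$, a closed manifold. This means that the finite loop space $\Omega\hat X$ has a maximal torus. By the theorem of Andersen and Grodal (\cite{AG}, Theorem 1.3), every such loop space is equivalent to a compact Lie group. \qed

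\appendix

\section{Preliminaries on local systems}\label{appA}

A map $E\to E'$ is $k$-acyclic if and only if it induces isomorphisms in homology for all local systems of $k$-vector spaces on $E'$. One direction follows from the Serre spectral sequence. For the other, note that the isomorphism extends to local systems of non-negatively graded chain complexes, and apply it to the chains on the fibers of a path fibration. The stability properties used in Section \ref{secborel} follow from these two descriptions.

The next lemma is a homological variant of Puppe's theorem (\cite{Puppe}).

\begin{lem}\label{puppe}
Let $E_i\to B_i$ be a map of diagrams, with homotopy colimit $E\to B$. If the maps $E_i\to B_i\times_{B_j}E_j$ are $k$-acyclic for all $i\le j$, then so are the maps $E_i\to B_i\times_BE$.
\end{lem}

\begin{proof}
Homotopy colimits commute with base change. Pulling back to a point of $B$, we may therefore assume that $B$ is contractible. We have to show that every fiber $F$ of $E_i\to B_i$ maps $k$-acyclically to $E$.

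Let $\mathcal L$ be a local system on $E$. The complexes $C_*(F;\mathcal L)$ form a local system on each $B_i$. By assumption, these systems are compatible with the maps $B_i\to B_j$. So they come from a local system on $B$, that is, from a single complex $W$. Then
$$C_*(E;\mathcal L)\simeq\hocolim C_*(B_i;W)\simeq C_*(B;W)\simeq W ,$$
and $C_*(F;\mathcal L)\to C_*(E;\mathcal L)$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $\mathbb G$ be the simplicial loop groupoid of $Y$ (\cite{DK}). Its classifying space is $Y$, and its morphism spaces are path spaces. Taking free $k$-vector spaces on the morphisms gives a simplicial category $k\mathbb G$. Let $\mathbb G'\subset k\mathbb G$ consist of those components of the morphism spaces which meet $\mathbb G$. Define $TY$ to be the classifying space of $\mathbb G'$.

The category $\pi_0\mathbb G'=\pi_0\mathbb G$ is a groupoid, so $\Omega TY\simeq\mathbb G'(y,y)$. The homotopy groups of $k\mathbb G(y,y)$ are the homology groups of $\Omega Y$. This proves (1).

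The fibers of $Z\to Y$ form a simplicial functor $\Psi$ on $\mathbb G$, and $k\Psi$ extends linearly to $\mathbb G'$. Thus the local system $C_*(\Psi;k)$ on $Y$ is pulled back from $TY$. Its pull-back to $E$ is then constant, and (2) follows from the K\"unneth formula.
\end{proof}

\section{Localization and descent}\label{appB}

We prove Proposition \ref{algebra}. Regard $R$ and $H_i$ as ungraded rings. For a prime ideal $\fp$ of any ring, let $\kappa_\fp$ denote an algebraic closure of its residue field.

For a prime $\fp\subset R$, let $\II_\fp$ be the poset of pairs $(i,\eta)$, where $\eta:H_i\to\kappa_\fp$ is a homomorphism of $R$-algebras. Here $(i,\eta)\le(j,\eta')$ if $i\le j$ and $\eta'$ is the composition of $\eta$ with $H_j\to H_i$. For a torus action, the spaces $|\II_\fp|$ correspond to the orbit spaces of the fixed point sets of subtori. We claim:
\begin{equation}\label{claim}
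|\II_\fp|\text{ has the rational homology of a point, for every }\fp .
\end{equation}
For $\fp=R^{>0}$ we have $\II_\fp=\II$. For $\fp=0$, any element $(i,\eta)$ of $\II_\fp$ shows that $R\to H_i$ is injective. So the proposition follows from \eqref{claim}.

We argue by induction on the height of $\fp$, and assume \eqref{claim} for all primes properly contained in $\fp$. Let $A$ be the strict henselization of $R_\fp$. It is an excellent regular local ring, with maximal ideal $\fp A$ and residue field $\kappa=\kappa_\fp$. Since $A$ is henselian and contains $\Q$, we can choose a coefficient field $\kappa\subset A$. The finite $A$-algebra $H_i\otimes_RA$ is normal, because $A$ is a filtered colimit of \'etale $R$-algebras. It therefore splits as
$$H_i\otimes_RA=\prod_\eta H_{i,\eta},$$
with one normal local domain for each $(i,\eta)\in\II_\fp$.

Let $\mathcal N$ be the category of finite $A$-algebras which are normal domains. We say that a covariant functor $F$ from $\mathcal N$ to $\Q$-vector spaces \emph{has descent} if $F(C^\Gamma)\to F(C)^\Gamma$ is bijective for every $C\in\mathcal N$ and every finite group $\Gamma$ of $A$-automorphisms of $C$. Taking invariants is exact, so this property passes to products and cokernels.

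\begin{lem}\label{descent}
If $F$ has descent and $F(\kappa)=0$, then $F(A)\to\lim_{\II_\fp}F(H_{i,\eta})$ is an isomorphism, and all higher limits vanish.
\end{lem}

\begin{proof}
Let $\fq$ be a non-maximal prime of $A$, and let $G_\fq$ be the Galois group of $\kappa_\fq$ over the residue field of $\fq$. For a discrete rational representation $W$ of $G_\fq$, put
$$I_{\fq,W}(C)=\Map_{G_\fq}\bigl(\Hom_{A\text{-alg}}(C,\kappa_\fq),W\bigr).$$
This functor vanishes on $\kappa$. It has descent, since the $\kappa_\fq$-points of $C^\Gamma$ are the $\Gamma$-orbits of the $\kappa_\fq$-points of $C$.

We first prove the lemma for $I_{\fq,W}$. The prime $\fp'=\fq\cap R$ is properly contained in $\fp$, and we may take $\kappa_{\fp'}=\kappa_\fq$. The $\kappa_\fq$-points of the algebras $H_{i,\eta}$ are exactly the elements of $\II_{\fp'}$. So the standard complex computing the derived limits of $I_{\fq,W}(H_{i,\eta})$ is
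$$\Hom_{G_\fq}\bigl(C_*(\II_{\fp'};\Q),W\bigr).$$
By induction, $C_*(\II_{\fp'};\Q)\to\Q$ is a quasi-isomorphism. It is an equivariant homotopy equivalence, because discrete rational representations of a profinite group are semisimple. Hence the complex is equivalent to $W^{G_\fq}=I_{\fq,W}(A)$, as required.

For general $F$, let $F_\fq$ be the colimit of the spaces $F(C')$, where $C'$ runs through the integral closures of $A/\fq$ in the finite extensions of its fraction field inside $\kappa_\fq$. These rings belong to $\mathcal N$, since $A$ is excellent. The formula $s\mapsto(\varphi\mapsto\varphi_*s)$ defines a natural map
$$F\longrightarrow\prod_{\fq\ne\fp A}I_{\fq,F_\fq}.$$
It is injective. Indeed, every $C\ne\kappa$ in $\mathcal N$ is isomorphic to one of these integral closures, for $\fq=\ker(A\to C)$. It is the ring of invariants of a finite group in a cofinal family of them. By descent, $F(C)\to F_\fq$ is injective.

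The cokernel again has descent and vanishes on $\kappa$. Iterating, we obtain a resolution $F\to I^0\to I^1\to\cdots$ by products of functors $I_{\fq,W}$. The lemma holds for each $I^s$, hence for $F$.
\end{proof}

We now return to the differential algebras. Let $N=A[u^{\pm1}]$, with $A$ in degree $0$ and $u$ in degree $2$. It becomes a flat graded $R$-algebra if we send $y\in R^{2j}$ to $yu^j$. Then
$$H^*(\BB_i\otimes_RN)=(H_i\otimes_RA)[u^{\pm1}].$$
Let $\BB_{i,\eta}$ be obtained from $\BB_i\otimes_RN$ by inverting all cocycles of degree $0$ whose classes are units in $H_{i,\eta}$. This is a strict diagram of $N$-algebras on $\II_\fp$. As localization is exact, $H^*(\BB_{i,\eta})=H_{i,\eta}[u^{\pm1}]$, and $\BB_i\otimes_RN\to\prod_\eta\BB_{i,\eta}$ is a quasi-isomorphism. A chain in $\II_\fp$ is the same as a chain in $\II$ together with a choice of $\eta$ for its smallest element. Hence assumption (2) gives
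\begin{equation}\label{global}
A[u^{\pm1}]\simeq\holim_{\II_\fp}\BB_{i,\eta}.
\end{equation}

The quotient $\BB_{i,\eta}/\kappa[u^{\pm1}]$ has cohomology $(H_{i,\eta}/\kappa)[u^{\pm1}]$. The functor $C\mapsto C/\kappa$ has descent and vanishes on $\kappa$. By Lemma \ref{descent}, the cohomology diagrams of this quotient have no higher limits, and
\begin{equation}\label{reduced}
(A/\kappa)[u^{\pm1}]\simeq\holim_{\II_\fp}\bigl(\BB_{i,\eta}/\kappa[u^{\pm1}]\bigr).
\end{equation}
Unboundedness causes no difficulty here. A diagram of complexes is the homotopy limit of its truncations from below, and for these the usual spectral sequence converges.

Comparing \eqref{global} and \eqref{reduced}, we find that
$$\kappa[u^{\pm1}]\longrightarrow\holim_{\II_\fp}\kappa[u^{\pm1}]=C^*(\II_\fp;\kappa[u^{\pm1}])$$
is a quasi-isomorphism. Thus $|\II_\fp|$ has the $\kappa$-cohomology of a point. This proves \eqref{claim} and Proposition \ref{algebra}. \qed

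\end{document}
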